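\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\ZZ}{\mathbb{Z}_3}

\title{A short proof of the $\tfrac53 n$ bound for $3$-flow-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A connected graph is $3$-flow-critical if it has no nowhere-zero $3$-flow, but acquires one whenever an edge is contracted.
Dvo\v{r}\'ak and Norin (2024) showed that, with the exception of $K_2$ and $K_4$, such a graph on $n$ vertices has at least $\tfrac53 n$ edges.
We give a short self-contained proof, by reading off linearly independent flows from a spanning tree.
\end{abstract}

The minimal graphs that cannot be colored by three colors are called \emph{$4$-critical}, and much is known about their density.
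A $4$-critical graph with $n$ vertices has at least $\tfrac{5n-2}{3}$ edges, by a theorem of Kostochka and Yancey~\cite{KY}.
If it is planar, then it has at most $\tfrac52 n$ edges, as Koester~\cite{Koe} deduced from a bound of Stiebitz~\cite{Sti} on the number of triangles.
Since colorings of a plane graph correspond to nowhere-zero flows in its dual (Tutte~\cite{Tut}), the planar results are special cases of questions about flows in arbitrary graphs.

Our graphs are finite and may have loops and parallel edges. Give a graph $G$ any fixed orientation, and consider a function $\phi:E(G)\to\ZZ$.
If $e$ is a non-loop edge with tail $u$ and head $v$, then we say that $\phi$ \emph{sends} the amount $\phi(e)$ from $u$ and the amount $-\phi(e)$ from $v$ through $e$.
We call $\phi$ a \emph{flow} if it satisfies \emph{conservation} at every vertex, that is, the amounts sent from the vertex add up to zero.
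A flow is \emph{nowhere-zero} if it does not take the value $0$.
A connected graph $G$ is \emph{$\ZZ$-flow-critical} (or \emph{$3$-flow-critical}) if it has no nowhere-zero flow, while the contraction $G/e$ has one for each edge $e$.
Loops and parallel edges created by the contraction are kept.

Li et al.~\cite{Li} proved that a $\ZZ$-flow-critical graph $G\neq K_2,K_4$ with $n$ vertices has between $\tfrac{8n+2}{5}$ and $4n-10$ edges.
A recent preprint of Jafari~\cite{Jaf} lowers the upper bound to $3n-7$. This note concerns the lower bound, for which Dvo\v{r}\'ak and Norin found the right coefficient.

\begin{thm}[Dvo\v{r}\'ak and Norin~\cite{DN}]\label{thm-main}
Let $G$ be a $\ZZ$-flow-critical graph with $n$ vertices and $m$ edges. Unless $G$ is $K_2$ or $K_4$, we have $m\ge\tfrac53 n$.
\end{thm}

As noted in~\cite{DN}, this contains Koester's bound by duality, and the duals of the planar graphs built by Dvo\v{r}\'ak and Feghali~\cite{DF} show that $\tfrac53$ cannot be increased.

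The proof in~\cite{DN} attaches to each vertex a space of linear constraints, of dimension two if the vertex has degree three and of dimension one otherwise.
An analysis of the linear dependencies among these spaces gives $m\ge n+n_3-1$, where $n_3$ is the number of vertices of degree three.
A second argument, in an orthogonal complement, improves this by one for graphs other than wheels. It relies on a structural result of Li et al.~\cite{Li}:
except in odd wheels, the vertices of degree three induce a forest.

We exhibit independent flows instead of independent constraints. The flows come from the edges of a spanning tree grown from a three-vertex path,
and each flow that we count has a visible reason not to lie in the span of the earlier ones. The whole argument then comes down to choosing the initial path, which is done by the pigeonhole principle.
Neither the constraint spaces nor the structural result are needed.

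Several ingredients are taken from~\cite{DN}: the use of flows that vanish on a single edge, the additional linear condition at vertices of degree three,
the use of two flows at adjacent edges to gain the last unit, and the final combination with the degree sum.
Our Lemma~\ref{lem-path} can be seen as a dual form of their independence lemma.

\section{Linear independence of flows}

We begin with standard facts on flow-critical graphs (see~\cite{Li,DN}), and include their proofs.

\begin{obs}\label{obs-basic}
For each edge $e$ of a $\ZZ$-flow-critical graph $G$, there is a flow $\phi_e$ in $G$ that vanishes on $e$ and on no other edge.
Moreover, $G$ is simple, and if $G\neq K_2$, then it has minimum degree at least three.
\end{obs}
\begin{proof}
A nowhere-zero flow in $G/e$ extends to a flow $\phi_e$ in $G$. Indeed, a loop can take any value; otherwise, choose the value on $e$ so that conservation holds at one end,
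and conservation at the contracted vertex yields it at the other end. As $G$ has no nowhere-zero flow, $\phi_e(e)=0$.

If $e$ lay on a cycle of length at most two, then adding to $\phi_e$ a unit flow around this cycle, in one of the two directions, would give a nowhere-zero flow. Hence $G$ is simple.
If $G\neq K_2$, then $G$ has at least two edges, since $K_1$ is not flow-critical. Given a vertex $v$ of degree one or two, we could then choose $e$ so that exactly one edge at $v$ is different from $e$,
and $\phi_e$ would violate conservation at $v$.
\end{proof}

The flows in a connected graph with $n$ vertices and $m$ edges form a vector space over $\ZZ$. Its dimension is $m-n+1$,
because any assignment of values to the edges outside a spanning tree extends to a unique flow. The key step is a lower bound on this dimension.

\begin{lem}\label{lem-path}
Let $G$ be a $\ZZ$-flow-critical graph with $n$ vertices and $m$ edges, and let $P$ be a three-vertex path in $G$.
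If all but at most $k$ of the vertices outside $P$ have degree three, then $m\ge 2n-2-k$.
\end{lem}
\begin{proof}
As $G$ is connected, we can list its vertices as $v_1,\ldots,v_n$ so that $P=v_1v_2v_3$ and each $v_i$ with $i\ge2$ is joined to an earlier vertex by an edge $e_i$.
Write $\phi_i$ for the flow $\phi_{e_i}$ from Observation~\ref{obs-basic}. The flows $\phi_2$ and $\phi_3$ are linearly independent, since each is non-zero on the edge where the other vanishes.

Let $v_i$ be a vertex of degree three with $i\ge4$, and call a flow \emph{balanced} if it sends the same amount from $v_i$ through all three edges. The balanced flows form a subspace.
Three non-zero elements of $\ZZ$ add up to zero only if they are equal, so every flow that is non-zero on the edges at $v_i$ is balanced.
This applies to $\phi_2,\ldots,\phi_{i-1}$, as none of $e_2,\ldots,e_{i-1}$ is incident with $v_i$.
But $\phi_i$ vanishes on exactly one edge at $v_i$, and so it is not balanced. Thus $\phi_i$ is not in the span of $\phi_2,\ldots,\phi_{i-1}$.

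There are at least $n-3-k$ such indices $i$, and therefore $m-n+1\ge 2+(n-3-k)$.
\end{proof}

\section{Proof of the bound}

It remains to find a path that contains as many vertices of larger degree as possible.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Observation~\ref{obs-basic}, $G$ is simple and has minimum degree at least three. In particular, every edge lies on a three-vertex path, and $n\ge5$ because $G\neq K_4$.
If $n=5$ and $m\le8$, then the complement of $G$ is a matching with two edges, so $G$ is the wheel with four spokes.
This wheel has a nowhere-zero flow: make the rim vertices alternately sources and sinks, and give every edge the value $1$.
So the theorem holds for $n=5$, and we may assume that $n\ge6$.

Call a vertex \emph{big} if its degree is at least four, and let $b$ be the number of big vertices.
If $b\le1$, then some three-vertex path contains all big vertices, and Lemma~\ref{lem-path} gives $m\ge2n-2\ge\tfrac53n$.

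Let $b\ge2$. Lemma~\ref{lem-path}, applied to a path through a big vertex with $k=b-1$, gives $m\ge 2n-b-1>2(n-b)$.
Hence the degrees of the big vertices add up to
$$2m-3(n-b)>n-b.$$
Consequently, two big vertices are adjacent, or one of the $n-b$ remaining vertices has two big neighbors.
In both cases, some three-vertex path contains two big vertices, and Lemma~\ref{lem-path} with $k=b-2$ gives
$$m\ge2n-b.$$
Adding the degree-sum inequality $2m\ge3n+b$, we obtain $3m\ge5n$.
\end{proof}

\end{document}
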